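\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\CDach}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\TC}{\mathcal{T}}
\newcommand{\fix}{\operatorname{Fix}}
\newcommand{\Tisch}{\operatorname{Tisch}}

\begin{document}

\title{A short proof of the connectivity of Tischler graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Critically fixed rational maps, Tischler graphs, internal rays.}
\subjclass[2020]{Primary 37F20, 37F10}

\begin{abstract}
The fixed internal rays of a rational map that fixes all its critical points form a planar graph, called the Tischler graph. Hlushchanka proved Pilgrim's conjecture that this graph is connected. We give a simpler proof. By the open mapping theorem, the image of each face omits at most finitely many points of the sphere. Hence a map of degree $d$ has at most $d-1$ faces, and connectivity follows from Euler's formula.
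\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $f\colon\CDach\to\CDach$ be a rational map of degree $d\geq2$ on the Riemann sphere, and let $C_f$ and $\fix(f)$ be its sets of critical points and of fixed points. Counted with multiplicity, these sets have $2d-2$ and $d+1$ elements, respectively.

\begin{definition*}
The map $f$ is \emph{critically fixed} if $f(c)=c$ for all $c\in C_f$.
\end{definition*}

Tischler classified the polynomials with this property by planar trees \cite{Tischler}. Cordwell, Gilbertson, Nuechterlein, Pilgrim, and Pinella \cite{CGNPP} took up the rational case and attached to each such map the following graph.

\subsection{Tischler graphs}
Suppose that $f$ is critically fixed. For $c\in C_f$, write $d_c\geq 2$ for the local degree of $f$ at $c$ and $\Omega_c$ for the immediate basin of attraction of $c$. The open sets $\Omega_c$ are pairwise disjoint. By the theorems of B\"ottcher and Carath\'eodory \cite[Theorems 9.3 and 17.14, Lemma 19.3]{Milnor}, there is a conformal isomorphism $\tau_c\colon\D\to\Omega_c$ that extends continuously to $\overline{\D}$ and satisfies
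\[
f(\tau_c(z))=\tau_c(z^{d_c}),\qquad z\in\overline{\D}.
\]
The images of the closed radii under $\tau_c$ are the \emph{internal rays} at $c$. Exactly $d_c-1$ of them are \emph{fixed}, namely those with angles $2\pi j/(d_c-1)$. Each fixed ray joins $c$ to a fixed point on $\partial\Omega_c$, its \emph{landing point}, and is mapped by $f$ homeomorphically onto itself.

\begin{definition*}
The \emph{Tischler graph} $\Tisch(f)$ has the critical points and the landing points of the fixed rays as vertices, and the fixed rays as edges.
\end{definition*}

The purpose of this article is to give a short proof of the following result of Hlushchanka \cite[Theorem 1]{H}, which had been conjectured by Pilgrim.

\begin{theorem}\label{thm:main}
The Tischler graph of every critically fixed rational map of degree $d\geq2$ is connected.
\end{theorem}

In \cite{H}, this theorem is the key step in classifying critically fixed rational maps by connected planar graphs and in solving the global curve attractor problem for them. See \cite{HP} for further developments.

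\subsection{Comparison with earlier work}
The graph $\Tisch(f)$ has at most $d+1$ vertices and exactly $2d-2$ edges, so Euler's formula reduces Theorem~\ref{thm:main} to showing that there are at most $d-1$ faces. We take this reduction from \cite[Section 4]{H}. What we replace is the proof of the bound on the faces, where the difficulty lies.

In \cite{H}, the bound comes from the shape of the faces. Bigons are excluded using a result of Pilgrim on preimages of Jordan domains \cite[Proposition 2.8]{Pilgrim} and the local behavior of $f$ at a landing point. The boundary of each face, which a priori may be disconnected, is then decomposed into circuits, and their lengths are added up. This is the only earlier proof we know of.

We show instead that every face contains a preimage of one and the same point. This follows from the open mapping theorem. It requires no lifting of domains, no analysis at the landing points, and no information on the topology of a face.

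\subsection{Further connections}
That a face covers almost the whole sphere can also be read off from the blow-up description of $f$ in \cite[Section 5]{H}, which is derived from Theorem~\ref{thm:main}. Our observation is that this fact has a direct proof and implies the theorem. Preimages in the faces of a graph of fixed rays have been counted before for Newton maps, by means of a Lefschetz-type theorem \cite[Theorem 2.2 and Corollary 2.5]{DMRS}; the elementary fact behind \eqref{eq:sector} below is used there as well. For critically fixed anti-rational maps, the Tischler graph is also connected, and each face is mapped onto the complement of its closure \cite{GH,LLM}.

\subsection*{Structure of the article}
Section~\ref{sec:graphs} recalls Euler's formula, and Section~\ref{sec:example} gives an example. In Section~\ref{sec:proof} we prove Theorem~\ref{thm:main} and then recover the description of the faces given in \cite{H}.

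\subsection*{Notation}
We write $\D$ for the open unit disc and $\#A$ for the cardinality of a set $A$. Closures and boundaries are taken in $\CDach$.

\section{Planar embedded graphs}\label{sec:graphs}

A \emph{planar embedded graph} consists of a finite non-empty set $V\subset\CDach$ of vertices and a finite set $E$ of edges. The edges are Jordan arcs with endpoints in $V$, whose interiors are disjoint from $V$ and from each other. The union of all vertices and edges is the \emph{realization} of the graph, and the components of its complement are the \emph{faces}. If $F$ is the set of faces and the graph has $\kappa$ connected components, then Euler's formula reads
\begin{equation}\label{eq:euler}
\#V-\#E+\#F=\kappa+1.
\end{equation}

\section{An example}\label{sec:example}

The cubic polynomial $f(z)=(3z-z^3)/2$ fixes its critical points $-1$, $1$, and $\infty$. Its Tischler graph has four edges, all landing at $0$: the segments $[-1,0]$ and $[0,1]$ and the two halves of the imaginary axis. The two faces are the left and right half-planes, each with a slit removed. A point $p\in(0,1)$ has one preimage on the edge $[0,1]$, one in $(1,\sqrt3)$, and one in $(-2,-\sqrt3)$. So its three preimages are distributed as follows: one on the graph and one in each face. We will see that this is the general pattern.

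\section{Connectivity of Tischler graphs}\label{sec:proof}

Let $f$ be a critically fixed rational map of degree $d\geq2$. Denote by $V$, $E$, $F$ the sets of vertices, edges, and faces of $\Tisch(f)$, by $\TC$ its realization, and by $\kappa$ its number of components. All vertices are fixed points, and there are $d_c-1$ edges for each critical point $c$. Hence
\begin{equation}\label{eq:count}
\#V\leq d+1\qquad\text{and}\qquad \#E=\sum_{c\in C_f}(d_c-1)=2d-2.
\end{equation}

We call the components of $\Omega_c\setminus\TC$ the \emph{sectors} at $c$. In the coordinate $\tau_c$, a sector $S$ has opening angle $2\pi/(d_c-1)$, and $f$ multiplies angles by $d_c$. Since $2\pi d_c/(d_c-1)>2\pi$, we have
\begin{equation}\label{eq:sector}
f(S)=\Omega_c\setminus\{c\}.
\end{equation}

\begin{claim}
$f(Q)\supset\CDach\setminus V$ for every face $Q$.
\end{claim}

\begin{proof}
Let $z\in\partial Q$ with $f(z)\notin V$. Then $z$ is not a vertex, so it lies in the interior of an edge, and hence in some $\Omega_c$. Thus $Q$ meets $\Omega_c$ and, being a component of $\CDach\setminus\TC$, contains a sector $S$ at $c$. By \eqref{eq:sector}, $f(z)\in\Omega_c\setminus\{c\}=f(S)\subset f(Q)$. This shows that
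\[
f(\overline{Q})\setminus V=f(Q)\setminus V.
\]
As $f(\overline Q)$ is compact and $f(Q)$ is open, this non-empty set is both closed and open in $\CDach\setminus V$. The latter is connected, and the claim follows.
\end{proof}

Now choose a point $p$ in the interior of an edge. It has a preimage on that edge and, by the Claim, a preimage in every face. Therefore $1+\#F\leq d$. Together with \eqref{eq:euler} and \eqref{eq:count}, this gives
\begin{equation}\label{eq:final}
\kappa+1=\#V-\#E+\#F\leq(d+1)-(2d-2)+(d-1)=2.
\end{equation}
So $\kappa=1$, and Theorem~\ref{thm:main} is proved.\qed

\medskip

The applications in \cite{H} also use the following additional information \cite[Corollary 6]{H}. We include a proof to show that it remains available from our argument.

\begin{cor}\label{cor:structure}
In the setting above, the following hold:
\begin{enumerate}[label=(\roman*),font=\normalfont]
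\item\label{i} $V=\fix(f)$.
\item\label{ii} $\#F=d-1$, and each point of $\TC\setminus V$ has exactly one preimage in each face.
\item\label{iii} Each face is an open disc bounded by a circuit of length $4$.
\end{enumerate}
\end{cor}

\begin{proof}
Equality holds in \eqref{eq:final}, so $\#V=d+1$ and $\#F=d-1$. This gives \ref{i} and, by the count of preimages above, \ref{ii}.

Since the graph is connected, each face $Q$ is an open disc bounded by one circuit. Critical points and landing points alternate along this circuit, so its length is $2s$, where $s$ is the number of sectors in $Q$. There are $2d-2=2\#F$ sectors in total, so for \ref{iii} it suffices to show that $s\geq2$ for every $Q$.

The map $f$ restricts to a bijection of $\TC$, and all its critical values are vertices. Hence the components of the preimages of the vertices, open edges, and faces subdivide $Q$ into open cells, each mapped homeomorphically by $f$. If $n_k$ is the number of $k$-dimensional cells in the disc $Q$, then $n_0-n_1+n_2=1$.

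By \ref{ii}, $n_1=\#E$. Next, $n_2\geq\#F+1$, because $f(Q)$ contains every face and a sector in $Q$ covers itself twice. Finally, let $p$ tend to a vertex $v$ along an edge. The preimage of $p$ in $Q$ accumulates at some $q\in\overline Q$ with $f(q)=v$. If $q\notin Q$, then $q\in\TC$ and so $q=v$. In that case $f$ is not injective near $v$, since $p$ also has a preimage close to $v$ on the edge. Thus every vertex has a preimage in $Q$, except possibly the critical points on $\partial Q$, of which there are at most $s$. Consequently,
\[
1=n_0-n_1+n_2\geq(\#V-s)-\#E+(\#F+1)=3-s,
\]
that is, $s\geq2$.
\end{proof}

\end{document}
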